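\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label = (\roman*),leftmargin = 2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Entrywise preservers of real-rootedness]
{Entrywise preservers of real-rootedness and stability: a critical exponent independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(z)=\sum_k a_kz^k$ have positive coefficients and only real zeros. By Malo's theorem of 1895, $\sum_k a_k^\alpha z^k$ has only real zeros when $\alpha$ is a positive integer. We prove that there is an absolute constant $\alpha_0$ such that this holds for every real $\alpha\geq\alpha_0$, in all degrees at once. The same powers preserve Hurwitz stability. More generally, if the zeros of a real polynomial lie within an angle $\theta<\pi/3$ of the negative axis, then every power beyond a threshold depending only on $\theta$ makes them all real. The angle $\pi/3$ is optimal.

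Conversely, a function that preserves real-rootedness when applied to the coefficients must be $cx^\alpha$ with $\alpha=1$ or $\alpha\geq2$. These are exactly the positive exponents for which all the polynomials $\sum_k\binom nk^\alpha z^k$ are real-rooted. Finally, we show that the finite free convolution powers of order $\alpha\geq 0$ preserve real-rootedness in degree $n$ if and only if $\alpha$ is an integer or $\alpha\geq n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal R$ be the set of polynomials $p(z)=\sum_{k=0}^na_kz^k$, of any degree, with $a_0,\dots,a_n>0$ and only real zeros. For a polynomial $p$ with positive coefficients, a function $f:(0,\infty)\to(0,\infty)$, and $\alpha>0$, put
\[
  f[p](z):=\sum_{k=0}^nf(a_k)z^k,\qquad p^{\circ\alpha}(z):=\sum_{k=0}^na_k^\alpha z^k .
\]
We ask which functions satisfy
\[
  p\in\mathcal R\quad\Longrightarrow\quad f[p]\in\mathcal R .
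\]
A polynomial with positive coefficients belongs to $\mathcal R$ exactly when its Toeplitz matrix $[a_{i-j}]$ is totally nonnegative \cite[Chapter~8]{Karlin}. Our question is thus the entrywise preserver problem for totally nonnegative banded Toeplitz matrices. A companion question concerns \emph{stable} polynomials, that is, those whose zeros lie in the open left half-plane.

The model for such questions is the theory of positive semidefinite matrices with positive entries. FitzGerald and Horn \cite{FH} showed that $x^\alpha$ preserves positivity in dimension $n\geq2$ precisely when $\alpha\in\mathbb N_0\cup[n-2,\infty)$. Building on work of Khare and Tao \cite{KT}, Bouthat and Guillot \cite{BG} recently determined all the preservers in each dimension. Every noninteger power fails once the dimension is large, in agreement with Schoenberg's theorem \cite{Sch42}. Total nonnegativity is usually more rigid still. Belton, Guillot, Khare, and Putinar \cite{BGKP} showed that no positive power other than the identity preserves all totally nonnegative Toeplitz matrices.

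The banded case escapes this rigidity. Malo \cite{Malo} proved that $\mathcal R$ is closed under coefficientwise products, and Garloff and Wagner \cite{GW} proved the same for stable polynomials. Hence all positive integer powers are preservers. It was natural to expect that every $\alpha\geq1$ would be one; see Gregor and Ti\v ser \cite{GT}. Counterexamples were found by Wang and Zhang \cite{WZ} for $\mathcal R$, and by Bia\l as and Bia\l as-Cie\.z \cite{BB} for stability. Wang and Zhang also proved that $p^{\circ\alpha}\in\mathcal R$ when $\alpha$ exceeds a threshold depending on the degree. To our knowledge, no noninteger power was known to preserve either class in all degrees.

\subsection*{Main results}

Our first theorem shows that the threshold does not grow with the degree, and that powers are the only preservers of $\mathcal R$.

\begin{theorem}\label{thm:main}
There are an absolute constant $\alpha_0$ and a set $\mathcal S$ with
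\[
  \mathbb N\cup[\alpha_0,\infty)\ \subset\ \mathcal S\ \subset\ \{1\}\cup[2,\infty)
\]
such that, for an arbitrary function $f:(0,\infty)\to(0,\infty)$, the following assertions are equivalent.
\begin{enumerate}
  \item For every $p\in\mathcal R$, one has $f[p]\in\mathcal R$.
  \item One has $f(x)=cx^\alpha$ with $c>0$ and $\alpha\in\mathcal S$.
\end{enumerate}
Moreover, if $h$ is a stable polynomial with positive coefficients, then $h^{\circ\alpha}$ is stable for every real $\alpha\geq\alpha_0$.
\end{theorem}

Large powers also create real zeros. For $0\leq\theta\leq\pi/3$, let $\mathcal P_\theta$ be the set of real polynomials with $p(0)>0$ whose zeros satisfy $|\arg(-z)|\leq\theta$. Such polynomials have positive coefficients, and $\mathcal P_0=\mathcal R$.

\begin{theorem}\label{thm:sector}
For every $\theta\in[0,\pi/3)$ there is a constant $\alpha_0(\theta)$ such that $p^{\circ\alpha}\in\mathcal R$ for all $p\in\mathcal P_\theta$ and all real $\alpha\geq\alpha_0(\theta)$.
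\end{theorem}

The polynomial $1+z+z^2$ shows that $\theta=\pi/3$ cannot be allowed.

The gap $(1,2)$ in Theorem~\ref{thm:main} is produced by the polynomials $(1+z)^n$. For these we find the exact set of exponents.

\begin{theorem}\label{thm:binomial}
For $\alpha\geq1$, the following assertions are equivalent.
\begin{enumerate}
  \item For every $n\geq1$, the polynomial $\sum_{k=0}^n\binom nk^\alpha z^k$ has only real zeros.
  \item Le Roy's function $\mathcal L_\alpha(z):=\sum_{k\geq0}z^k/(k!)^\alpha$ has only real zeros.
  \item Either $\alpha=1$ or $\alpha\geq2$.
\end{enumerate}
\end{theorem}

The same threshold is familiar for the Mittag-Leffler function $\sum_k z^k/\Gamma(\alpha k+1)$; see \cite{OP}.

\begin{remark}
Our proof gives no numerical value for $\alpha_0$, and it does not decide which noninteger exponents between $2$ and $\alpha_0$ lie in $\mathcal S$. In view of Theorem~\ref{thm:binomial}, we conjecture that $\mathcal S=\{1\}\cup[2,\infty)$.
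\end{remark}

In a fixed degree $n$, there is a second natural way to take powers, in which the binomial coefficients are left untouched. For $\mathbf a=(a_0,\dots,a_n)$, let
\[
  J_{\mathbf a}(z):=\sum_{k=0}^n\binom nka_kz^k,\qquad
  \mathcal M_n:=\{\mathbf a\in(0,\infty)^{n+1}:J_{\mathbf a}\in\mathcal R\}.
\]
The entrywise product on $\mathcal M_n$ is the Schur--Szeg\H o composition, also known as the finite free multiplicative convolution \cite{MSS}. For its additive counterpart, write a monic polynomial of degree $n$ as $p=P(\frac d{dx})x^n$ with $P(0)=1$, and put $p^{\boxplus\alpha}:=P(\frac d{dx})^\alpha x^n$. Arizmendi and Perales \cite{AP} showed that, for a real-rooted $p$, the polynomial $p^{\boxplus\alpha}$ is real-rooted beyond a threshold depending on $p$, and that this can fail for some $\alpha>1$. Here the exact answer turns out to be the FitzGerald--Horn set.

\begin{theorem}\label{thm:fixed}
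For $n\geq2$ and $\alpha\geq0$, the following assertions are equivalent.
\begin{enumerate}
  \item For every $\mathbf a\in\mathcal M_n$, one has $\mathbf a^{\circ\alpha}:=(a_0^\alpha,\dots,a_n^\alpha)\in\mathcal M_n$.
  \item For every monic real-rooted $p$ of degree $n$, the polynomial $p^{\boxplus\alpha}$ is real-rooted.
  \item One has $\alpha\in\mathbb N_0\cup[n-2,\infty)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:fixed} adapts the extension principle of \cite{FH,KT,BG}. That principle spends one unit of the exponent for each unit of the degree, so it cannot give Theorem~\ref{thm:sector}. For the latter we deform $\alpha$ down from infinity and show that zeros never collide. A collision would force two alternating sums of powers of the coefficients to vanish together. These sums can be exponentially smaller than their terms, and we control them by continuing the coefficients holomorphically in the index. The use of a contour integral and a saddle point for such sums goes back to de Bruijn's treatment of powers of binomial coefficients \cite[Chapter~6]{dB}. The point here is to make the analysis uniform over all of $\mathcal P_\theta$.

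\smallskip
Section~\ref{sec:prelim} recalls the classical tools. Section~\ref{sec:sums} contains the main estimate, from which Theorems~\ref{thm:main} and~\ref{thm:sector} are deduced in Section~\ref{sec:proof}. Sections~\ref{sec:two} and~\ref{sec:fixed} prove Theorems~\ref{thm:binomial} and~\ref{thm:fixed}.

\section{Preliminaries}\label{sec:prelim}

Every $F\in\mathcal R$ can be written as $F(0)\prod_j(1+w_jz)$ with $w_1\geq\dots\geq w_n>0$. We call the $w_j$ the \emph{parameters} of $F$. Let $G\in\mathcal R$ have degree $n-1$ or $n$, and parameters $w_j'$. We say that $G$ \emph{interlaces} $F$ if
\[
  w_1>w_1'>w_2>w_2'>\cdots .
\]

\subsection{Classical results}

The first theorem can be found in \cite{RS}.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}
  \item \textup{(Malo)} If $p\in\mathcal R$ and $m\in\mathbb N$, then $p^{\circ m}\in\mathcal R$.
  \item \textup{(Szeg\H o)} If $\mathbf a\in\mathcal M_n$, $\mathbf c\in\mathbb R^{n+1}$, and $J_{\mathbf c}$ is real-rooted, then $J_{\mathbf a\circ\mathbf c}$ is real-rooted.
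  \item \textup{(Hermite--Biehler)} A nonconstant polynomial $F(z^2)+zG(z^2)$ with positive coefficients is stable if and only if $F,G\in\mathcal R$ and $G$ interlaces $F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Schoenberg \cite{Sch51}]\label{thm:PF}
Let $\Lambda$ be positive and integrable on $\mathbb R$, and suppose that the kernel $\Lambda(x-y)$ is totally nonnegative. Then, near the imaginary axis, the bilateral Laplace transform of $\Lambda$ is the reciprocal of an entire function of the form $Ce^{-\gamma z^2+\delta z}\prod_j(1+\delta_jz)e^{-\delta_jz}$, with $\gamma\geq0$ and $\delta,\delta_j\in\mathbb R$.
\end{theorem}

\begin{theorem}[Ramanujan--Hardy {\cite[Chapter~XI]{Hardy}}]\label{thm:master}
Let $\varphi$ be holomorphic on $\Re s\geq-\frac12$, with $|\varphi(s)|\leq Ce^{P\Re s+A|\Im s|}$ for some $A<\pi$. Then $\sum_{k\geq0}\varphi(k)(-r)^k$ continues analytically along $r>0$, and its Mellin transform equals $\pi\varphi(-s)/\sin\pi s$ for $0<\Re s<\frac12$.
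\end{theorem}

\subsection{Deforming zeros}

\begin{lemma}\label{lem:deform}
\leavevmode
\begin{enumerate}
  \item Let $F=\sum_{k=0}^nc_kz^k$ run through a sequence of polynomials of fixed degree with positive coefficients, and put $r_k=c_k/c_{k-1}$. If $r_{k+1}/r_k\to0$ for all $k$, then eventually $F\in\mathcal R$, and its $k$th parameter is $(1+o(1))r_k$.
  \item Let $F_t,G_t$ have positive coefficients and degrees $n$ and $n-1$, and depend continuously on $t$ in an interval. Suppose that they never have a common real zero. If $G_t$ interlaces $F_t$ for one $t$, then it does so for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a constant multiple of $F(z/r_k)$ tends to $z^{k-1}(1+z)$. It therefore has exactly one zero near $-1$, and this zero is real by symmetry.

In (ii), the set of $t$ at which interlacing holds is open. At a limit point of this set, both polynomials lie in $\mathcal R$ and $w_1\geq w_1'\geq w_2\geq\cdots$. An equality would give a common zero. So the set is also closed.
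\end{proof}

\section{Alternating sums of powers of coefficients}\label{sec:sums}

Let $p=\sum_{k=0}^nb_kz^k\in\mathcal P_\theta$ satisfy $p(1)=1$, and put $b_k=0$ for $k\notin[0,n]$. Factor $p$ into irreducible real factors, each equal to $1$ at $z=1$. A factor is either $\pi_0+\pi_1z$, or $\pi_0+\pi_1z+\pi_2z^2$ with
\begin{equation}\label{eq:factor}
  \pi_0\pi_2\leq4\cos^2\theta\;\pi_0\pi_2\leq\pi_1^2\leq4\pi_0\pi_2 .
\end{equation}
Thus $(b_k)$ is the law of a sum $X=\sum_iX_i$ of independent random variables, one for each factor. Its variance $v$, which we call the \emph{variance of $p$}, is the sum of the numbers
\[
  v_i=\pi_1(\pi_0+\pi_2)+4\pi_0\pi_2,
\]
where $\pi_2=0$ for a linear factor. We need one lemma for bounded variance and one for large variance. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Quantitative log-concavity}

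\begin{lemma}\label{lem:gap}
Let $\theta<\pi/3$ and $\eta:=(4\cos^2\theta-1)/(4\cos^2\theta+2)\in(0,\frac12]$. Then
\[
  b_k^2-b_{k-1}b_{k+1}\geq b_k^2\,\eta^{2v/b_k^2},\qquad 0\leq k\leq n.
\]
In particular, every polynomial in $\mathcal P_\theta$ has strictly log-concave coefficients.
\end{lemma}

\begin{proof}
Let $X'=\sum_iX_i'$ be an independent copy of $X$. Put $D=X-X'$ and $\Omega=\{X+X'=2k\}$. The left side of the inequality is
\[
  \mathbb P(\Omega,\,D=0)-\mathbb P(\Omega,\,D=2).
\]
Condition on all the sums $T_i=X_i+X_i'$. The differences $D_i=X_i-X_i'$ remain independent. Call $i$ \emph{active} if $T_i$ takes neither its least nor its greatest possible value, and let $N$ be the number of active indices. If $i$ is not active, then $D_i=0$. If $T_i$ is odd, then $D_i$ is a uniform sign. In the remaining case, the factor is quadratic and $T_i=2$. Then $D_i$ takes the values $-2,0,2$ with probabilities proportional to $\pi_0\pi_2,\pi_1^2,\pi_0\pi_2$. By \eqref{eq:factor}, this law is a mixture of the uniform law on $\{-2,0,2\}$ and the point mass at $0$, the latter having weight at least $\eta$.

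On $\Omega$, the number of signs is even, say $2l$. Group the signs in pairs. For each choice of components in the mixtures, $D/2$ is then a sum of independent symmetric unimodal variables on $\mathbb Z$. It is therefore symmetric and unimodal, so the value $0$ is at least as likely as the value $1$. When all the point masses are chosen, the difference of these two probabilities is $4^{-l}\bigl(\binom{2l}l-\binom{2l}{l+1}\bigr)\geq\eta^{2l}$. Hence
\[
  b_k^2-b_{k-1}b_{k+1}\geq\mathbb E\bigl[\eta^N\mathbf 1_\Omega\bigr].
\]
A linear factor is active with probability $2v_i$. A quadratic factor is active with probability $2\pi_1(\pi_0+\pi_2)+2\pi_0\pi_2+\pi_1^2\leq2v_i$. So $\mathbb EN\leq2v$. Since $\mathbb P(\Omega)\geq b_k^2$, Jensen's inequality completes the proof.
\end{proof}

\subsection{Holomorphic interpolation}

For the rest of this section we assume that
\begin{equation}\label{eq:setup}
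  p(z)=(1-t+tz)\,q(z),\qquad q=\sum_ku_kz^k\in\mathcal P_\theta,\quad q(1)=1,\quad 0<t<1 .
\end{equation}
Thus $b_k=(1-t)u_k+tu_{k-1}$, and the variance of $q$ lies in $[v-\frac14,v]$.

\begin{lemma}\label{lem:interp}
There are absolute constants $v_0,\delta,c,C>0$ with the following property. If $v\geq v_0$, then there are real numbers
\[
  \mu,\qquad \nu\in[v/2,2v],\qquad B\geq c\nu^{-1/2},\qquad r_0\in[-1,1],\qquad r_1\in[\tfrac12,2],
\]
and functions $H,R$, holomorphic for $|\sigma|\leq\delta$ and real for real $\sigma$, such that
\begin{equation}\label{eq:HR}
  H(0)=H'(0)=R(0)=0,\qquad |H''(\sigma)-1|+|R'(\sigma)-1|\leq C|\sigma|\leq\tfrac12 ,
\end{equation}
and such that every integer $k=\mu+\nu\sigma$ with $|\sigma|\leq\delta$ satisfies
\[
  b_k=Be^{-\nu H(\sigma)},\qquad \frac{u_{k-1}-u_k}{b_k}=r_0+r_1R(\sigma).
\]
\end{lemma}

\begin{proof}
We begin with two estimates. By \eqref{eq:factor}, $\pi_1(\pi_0+\pi_2)\geq2\pi_0\pi_2$, and so $\pi_1(\pi_0+\pi_2)\geq v_i/3$. The squared modulus of a factor at $e^{i\phi}$ is at most $1-2\pi_1(\pi_0+\pi_2)(1-\cos\phi)$. Therefore
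\begin{equation}\label{eq:decay}
  |p(e^{i\phi})|+|q(e^{i\phi})|\leq Ce^{-cv\phi^2},\qquad|\phi|\leq\pi .
\end{equation}
Next, write $p=p(0)\prod_j(1+w_jz)$ with $|\arg w_j|\leq\pi/3$, and let $\ell(y)=\log p(e^y)$. For $|y|\leq1$ we have $|1+w_je^y|\geq c(1+|w_j|)$. Hence
\[
  |\ell''(y)|=\Bigl|\sum_j\frac{w_je^y}{(1+w_je^y)^2}\Bigr|\leq C\sum_j\frac{|w_j|}{(1+|w_j|)^2}\leq 2Cv .
\]
The last step holds because $v=\ell''(0)=\sum_j(w_j+2+w_j^{-1})^{-1}$, and each term of this sum has argument in $[-\pi/3,\pi/3]$. Thus
\[
  L(y):=\frac{\ell(y)-\ell'(0)y}v=\frac{y^2}2+O(y^3)
\]
uniformly in $p$. Fix an absolute $\varepsilon\in(0,\frac14)$ such that $|L''-1|\leq\frac12$ for $|y|\leq2\varepsilon$.

Put $g_0=p$ and $g_1=(z-1)q$, and define
\[
  I_j(\sigma):=\frac1{2\pi i}\int_{-i\pi}^{i\pi}g_j(e^y)\,e^{-(\ell'(0)+v\sigma)y}\,\mathrm dy,\qquad j=0,1 .
\]
These functions are entire, and real on $\mathbb R$. When $k=\ell'(0)+v\sigma$ is an integer, they equal $b_k$ and $u_{k-1}-u_k$. For $|y|\leq1$ the integrand is $\chi(y)^je^{v(L(y)-\sigma y)}$, where
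\[
  \chi(y):=\frac{e^y-1}{1-t+te^y}=y+O(y^2)
\]
uniformly in $t$.

Let $|\sigma|\leq\delta_1\leq\varepsilon/2$. The equation $L'(y)=\sigma$ has a solution $y_\sigma=\sigma+O(\sigma^2)$, holomorphic in $\sigma$, with $|y_\sigma|\leq2|\sigma|$. Put
\[
  H_0(\sigma):=\sigma y_\sigma-L(y_\sigma)=\sigma^2/2+O(\sigma^3).
\]
In the integral, replace the segment $[-i\varepsilon,i\varepsilon]$ by the polygonal path with vertices $-i\varepsilon$, $y_\sigma-i\varepsilon$, $y_\sigma+i\varepsilon$, $i\varepsilon$. Off the middle segment, the integrand is $O(e^{-c\varepsilon^2v+C\delta_1v})$, by \eqref{eq:decay} and the boundedness of $L'$. We fix $\delta_1$ so small that this is $O(e^{-cv}|e^{-vH_0(\sigma)}|)$. On the middle segment $y=y_\sigma+i\phi$, the quantity
\[
  L(y)-\sigma y+H_0(\sigma)=-\tfrac12L''(y_\sigma)\phi^2+O(|\phi|^3)
\]
has real part at most $-\phi^2/4$. Laplace's method now gives, uniformly for $|\sigma|\leq\delta_1$,
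\[
  I_j(\sigma)=\frac{e^{-vH_0(\sigma)}}{\sqrt{2\pi vL''(y_\sigma)}}\bigl(\chi(y_\sigma)^j+O(v^{-1/2})\bigr).
\]

For large $v$ we may thus write $I_0=v^{-1/2}e^{-vH_1}$ with $H_1=H_0+O(1/v)$ holomorphic, and $I_1/I_0=\chi(y_\sigma)+O(v^{-1/2})$. By Cauchy's estimates, both relations can be differentiated on $|\sigma|\leq\delta_1/2$. So $H_1'$ has a real zero $\sigma_0=O(1/v)$, and $\kappa:=H_1''(\sigma_0)=1+O(1/v)$. Take
\begin{gather*}
  \mu=\ell'(0)+v\sigma_0,\qquad\nu=v/\kappa,\qquad B=I_0(\sigma_0),\\
  H(\sigma)=\kappa\bigl(H_1(\sigma_0+\sigma/\kappa)-H_1(\sigma_0)\bigr).
\end{gather*}
Finally, write $(I_1/I_0)(\sigma_0+\sigma/\kappa)=r_0+r_1R(\sigma)$ with $R(0)=0$ and $R'(0)=1$. All the assertions follow when $v_0$ is large and $\delta$ is small.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
For every $\theta<\pi/3$ there is $\alpha_0(\theta)\geq2$ such that, in the setting \eqref{eq:setup} and for all $\alpha\geq\alpha_0(\theta)$, the two sums
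\begin{equation}\label{eq:two-sums}
  \sum_{k=0}^n(-1)^kb_k^{\alpha-1}u_k,\qquad\sum_{k=0}^n(-1)^kb_k^{\alpha-1}u_{k-1}
\end{equation}
do not both vanish.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of triples $(\alpha,q,t)$, with $\alpha\to\infty$, along which both sums vanish. Then $\sum_k(-1)^kb_k^\alpha=0$ as well. All limits below refer to this sequence, and we pass to subsequences freely.

\smallskip
\emph{Case 1: $v$ is bounded.} Here constants may depend on $\theta$ and on the bound for $v$. By Chebyshev's inequality, $M:=\max_kb_k\geq c$. By log-concavity, two largest coefficients are adjacent, say $b_m$ and $b_{m+1}$. If $b_{m+1}\geq M/2$, then Lemma~\ref{lem:gap} gives $b_{m+2}^2\leq b_mb_{m+2}\leq(1-c)b_{m+1}^2$. If not, then $b_m=M$ and $b_{m+2}/b_{m+1}\leq b_{m+1}/b_m\leq\frac12$. The same reasoning applies to the left of $m$. So there is a fixed $\gamma<1$ with $b_{m+1+j},\,b_{m-j}\leq\gamma^jM$ for all $j\geq1$, and
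\[
  \sum_{k\neq m,m+1}b_k^{\alpha-1}=o(M^{\alpha-1}).
\]
It follows that $b_m^\alpha-b_{m+1}^\alpha=o(M^\alpha)$, so eventually $b_m,b_{m+1}\geq M/2$. If $u_m$ were smaller than both of these, we would have $u_{m-1}>u_m<u_{m+1}$, contrary to log-concavity. Hence $u_m\geq M/2$. The vanishing of \eqref{eq:two-sums} now gives
\[
  \begin{bmatrix}u_m&u_{m+1}\\u_{m-1}&u_m\end{bmatrix}
  \begin{bmatrix}b_m^{\alpha-1}\\-b_{m+1}^{\alpha-1}\end{bmatrix}=o(M^{\alpha-1}).
\]
The matrix has entries in $[0,1]$. Its determinant is at least $c$, by Lemma~\ref{lem:gap} applied to $q$. Thus $M^{\alpha-1}=o(M^{\alpha-1})$, which is absurd.

\smallskip
We may now assume that $v\to\infty$, and use the notation of Lemma~\ref{lem:interp}. Choose $s_\pm\in\mathbb Z+\frac12$ with $0\leq\pm(s_\pm-\mu)-\delta\nu/2\leq1$. Put $\sigma_k=(k-\mu)/\nu$ and
\[
  S_j:=\sum_{s_-<k<s_+}(-1)^ke^{-\alpha\nu H(\sigma_k)}R(\sigma_k)^j,\qquad j=0,1 .
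\]
The numbers $\rho_k:=\bigl((u_{k-1}-u_k)/b_k-r_0\bigr)/r_1$ satisfy $\sum_k(-1)^kb_k^\alpha\rho_k=0$ and $\sum_kb_k|\rho_k|\leq6$. By \eqref{eq:HR} and unimodality, $b_k\leq Be^{-c\nu}$ outside $(s_-,s_+)$. The sum of $b_k^\alpha(1+|\rho_k|)$ over these $k$ is therefore at most $7(Be^{-c\nu})^{\alpha-1}$. Since $B\geq c\nu^{-1/2}$, we obtain
\begin{equation}\label{eq:small}
  |S_0|+|S_1|=O(e^{-c\alpha\nu}).
\end{equation}
We contradict this in three ways, according to the limit of $\lambda:=\nu/\alpha$.

\smallskip
\emph{Case 2: $\lambda\to0$.} Let $m=\lfloor\mu\rfloor$, $e_k=e^{-\alpha\nu H(\sigma_k)}$, and $\bar R=\frac12(R(\sigma_m)+R(\sigma_{m+1}))$. In the sum
\[
  S_1-\bar RS_0=\sum_{s_-<k<s_+}(-1)^ke_k\bigl(R(\sigma_k)-\bar R\bigr),
\]
the terms $k=m$ and $k=m+1$ have the same sign, and total modulus at least $(e_m+e_{m+1})/(4\nu)$. By \eqref{eq:HR},
\[
  e_{m+1+j}\leq e_{m+1}e^{-j^2/(4\lambda)},\qquad e_{m-j}\leq e_me^{-j^2/(4\lambda)},
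\]
and $|R(\sigma_k)-\bar R|\leq2(j+1)/\nu$ at these two indices. The other terms thus contribute $o((e_m+e_{m+1})/\nu)$. So eventually
\[
  |S_1-\bar RS_0|\geq\frac{e_m}{8\nu}\geq\frac{e^{-\alpha/\nu}}{8\nu},
\]
contrary to \eqref{eq:small}.

\smallskip
\emph{Case 3: $\lambda\to\lambda_0\in(0,\infty)$.} We may assume that $\mu-\lfloor\mu\rfloor\to\tau$. Both $S_0$ and $\nu S_1$ tend to $0$. By \eqref{eq:HR} and dominated convergence,
\[
  \sum_{j\in\mathbb Z}(-1)^je^{-(j-\tau)^2/(2\lambda_0)}=\sum_{j\in\mathbb Z}(-1)^j(j-\tau)e^{-(j-\tau)^2/(2\lambda_0)}=0 .
\]
With $\beta=e^{-1/(2\lambda_0)}$, this says that $\sum_j\beta^{j^2}z^j$ has a multiple zero at $z=-e^{\tau/\lambda_0}$. But by Jacobi's triple product identity this function equals
\[
  \prod_{l\geq1}(1-\beta^{2l})(1+\beta^{2l-1}z)(1+\beta^{2l-1}z^{-1}),
\]
and all its zeros are simple.

\smallskip
\emph{Case 4: $\lambda\to\infty$.} Put $N=\alpha\nu$ and $K(\sigma)=H(\sigma)-i\pi\sigma/\alpha$. By \eqref{eq:HR}, $K'$ has a zero $\sigma_*=i\pi/\alpha+O(\alpha^{-2})$, at which $K\to0$ and $K''\to1$. Let $\Gamma$ be the path in the plane of $s=\mu+\nu\sigma$ that rises vertically from $s_-$, runs horizontally through $\mu+\nu\sigma_*$, and descends vertically to $s_+$. Apply the residue theorem, with kernel $\pi/\sin\pi s$, to the rectangle formed by $\Gamma$ and its reflection in the real axis. This gives
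\[
  S_j=2\Re\int_\Gamma\frac{e^{i\pi\mu}\,e^{-NK(\sigma)}R(\sigma)^j}{1-e^{2\pi is}}\,\mathrm ds .
\]
On the vertical sides, $|1-e^{2\pi is}|\geq1$ and $\Re K\geq c$. They contribute $O(e^{-cN})$.

On the horizontal side, $|e^{2\pi is}|\leq e^{-\pi^2\lambda}\to0$. Write $\sigma=\sigma_*+\xi/\sqrt N$ there, with $\xi$ real. Then $N(K(\sigma)-K(\sigma_*))$ tends to $\xi^2/2$ for each $\xi$, and has real part at least $\xi^2/4$. Since $\alpha/\sqrt N=\lambda^{-1/2}\to0$, the function $\frac\alpha\pi R(\sigma)$ tends to $i$ for each $\xi$, and is $O(1+|\xi|)$. Put
\[
  E:=\nu\sqrt{2\pi/N}\;e^{i\pi\mu-NK(\sigma_*)},
\]
so that $\log|E|=o(N)$. Dominated convergence gives
\[
  S_0=2\Re E+o(|E|),\qquad\tfrac\alpha\pi S_1=-2\Im E+o(|E|).
\]
By \eqref{eq:small}, both left sides are $o(|E|)$. This is the final contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Large powers}

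\begin{proposition}\label{prop:interlace}
Let $\theta<\pi/3$, $q=\sum_ku_kz^k\in\mathcal P_\theta$, and $w>0$. Write $p=(1+wz)q=\sum_{k=0}^na_kz^k$. For every $\alpha\geq\alpha_0(\theta)$, the polynomials
\[
  F_\alpha:=p^{\circ\alpha},\qquad G_\alpha:=\sum_{k=1}^na_k^{\alpha-1}u_{k-1}z^{k-1}
\]
belong to $\mathcal R$, and $G_\alpha$ interlaces $F_\alpha$.
\end{proposition}

\begin{proof}
Suppose that $F_\alpha(-r)=G_\alpha(-r)=0$ with $r>0$. The polynomials $p(rz)/p(r)$ and $q(rz)/q(r)$ satisfy \eqref{eq:setup} with $t=wr/(1+wr)$, and both sums \eqref{eq:two-sums} vanish for them. Proposition~\ref{prop:key} excludes this. By Lemma~\ref{lem:deform}(ii), it remains to prove interlacing for one value $\alpha\geq\alpha_0(\theta)$, which may depend on $p$.

By Lemma~\ref{lem:gap}, the ratios $a_k/a_{k-1}$ decrease strictly. So Lemma~\ref{lem:deform}(i) applies to both polynomials as $\alpha\to\infty$. Their $k$th parameters are asymptotic to
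\[
  \Bigl(\frac{a_k}{a_{k-1}}\Bigr)^{\alpha}\qquad\text{and}\qquad\Bigl(\frac{a_{k+1}}{a_k}\Bigr)^{\alpha-1}\frac{u_k}{u_{k-1}} .
\]
Moreover $u_k/u_{k-1}>a_{k+1}/a_k$, because
\[
  u_ka_k-u_{k-1}a_{k+1}=u_k^2-u_{k-1}u_{k+1}>0 .
\]
Hence the parameters interlace for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Apply Proposition~\ref{prop:interlace} with $q$ the given polynomial, and let $w\to0^+$. Then $F_\alpha\to q^{\circ\alpha}$, so $q^{\circ\alpha}$ has only real zeros.
\end{proof}

\subsection{Stability}

From now on, $\alpha_0:=\alpha_0(0)$.

\begin{proposition}\label{prop:stable}
Let $\alpha\geq\alpha_0$ and $F,G\in\mathcal R$. If $G$ interlaces $F$, then $G^{\circ\alpha}$ interlaces $F^{\circ\alpha}$.
\end{proposition}

\begin{proof}
For $\mathbf w\in[0,\infty)^n$, put $p_{\mathbf w}=\prod_j(1+w_jz)$. By Theorem~\ref{thm:sector},
\[
  p_{\mathbf w}^{\circ\alpha}(z)=\prod_{i=1}^n\bigl(1+W_i(\mathbf w)z\bigr)
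\]
with continuous functions $W_1\geq\dots\geq W_n\geq0$. Suppose that all $w_j$ are positive, and apply Proposition~\ref{prop:interlace} with $q=p_{\mathbf w}/(1+w_jz)$. It shows that the $W_i$ are distinct, and hence smooth. Since $\partial_{w_j}F_\alpha=\alpha zG_\alpha$, logarithmic differentiation gives
\[
  \sum_{i=1}^n\frac{\partial_{w_j}W_i}{1+W_iz}=\alpha\,\frac{G_\alpha(z)}{F_\alpha(z)} .
\]
By interlacing, the residues on the right are nonzero and have a common sign. Setting $z=0$ shows that $\partial_{w_j}W_i>0$ for all $i$ and $j$.

Now let $\mathbf w$ and $\mathbf w'$ be the parameters of $F$ and $G$, with $w_n'=0$ if $\deg G=n-1$. Since $w_j>w_j'$ for all $j$, we have $W_i(\mathbf w)>W_i(\mathbf w')$. Since $w_j'>w_{j+1}$, we also have, for $i<n$,
\[
  W_i(\mathbf w')\geq W_i(w_2,\dots,w_n,0)=\lim_{x\to\infty}W_{i+1}(x,w_2,\dots,w_n)>W_{i+1}(\mathbf w).
\]
The equality holds because $x^{-\alpha}\bigl((1+xz)q\bigr)^{\circ\alpha}\to zq^{\circ\alpha}$ as $x\to\infty$.
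\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:power}
If $f:(0,\infty)\to(0,\infty)$ satisfies $f[p]\in\mathcal R$ for all $p\in\mathcal R$, then $f(x)=cx^\alpha$ with $c>0$ and $\alpha\geq1$.
\end{proposition}

\begin{proof}
Let $g(t)=\log f(e^t)$. For the polynomial $(1+z)^N(1+wz)^N$, the ratio $a_N^2/(a_{N-1}a_{N+1})$ equals $(1+1/N)^2$ at $w=1$, and tends to infinity as $w\to0^+$. After rescaling, it follows that $e^{t_0},e^{t_1},e^{t_2}$ are consecutive coefficients of a member of $\mathcal R$ whenever $2t_1>t_0+t_2$. Members of $\mathcal R$ have log-concave coefficients, so
\[
  2t_1>t_0+t_2\quad\Longrightarrow\quad 2g(t_1)\geq g(t_0)+g(t_2).
\]
Taking $t_0=t_2$ shows that $g$ is nondecreasing. Taking the triple $(t-4\epsilon,\,t-\epsilon,\,t+\epsilon)$ with $\epsilon\to0^+$ shows that $g(t-)\geq g(t+)$. So $g$ is continuous, and hence concave. It is not constant, since $1+z+z^2\notin\mathcal R$. Thus $g$ lies below an affine function with positive slope.

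Fix $t\in\mathbb R$, and let $p_N=e^t\binom{2N}N^{-1}(1+z)^{2N}$. Its coefficient of index $N+k$ tends to $e^{t-s^2}$ when $k/\sqrt N\to s$. The Toeplitz matrix of $f[p_N]$ is totally nonnegative. Passing to the limit in its minors, we see that $\Lambda(s):=f(e^{t-s^2})$ defines a totally nonnegative kernel $\Lambda(x-y)$. As $\Lambda(s)=O(e^{-cs^2})$, its Laplace transform is entire. The entire function in Theorem~\ref{thm:PF} therefore has no zeros, and $\Lambda$ is an even Gaussian. So $g$ is affine on $(-\infty,t]$. Since $t$ is arbitrary, $f(x)=cx^\alpha$. Finally, testing on $(1+z)^2$ gives $\alpha\geq1$.
\end{proof}

The next fact can be read from the classical asymptotics of Le Roy's function. We give a short direct proof.

\begin{proposition}\label{prop:leroy}
If $1<\alpha<2$, then $\mathcal L_\alpha$ has a nonreal zero.
\end{proposition}

\begin{proof}
By Stirling's formula, $\log\mathcal L_\alpha(x)\sim\alpha x^{1/\alpha}$ as $x\to+\infty$, so $\mathcal L_\alpha$ has order $1/\alpha<1$. If all its zeros are real, then $\mathcal L_\alpha=\prod_j(1+W_jz)$ with $W_j>0$. On a compact subset of $\mathbb C\setminus(-\infty,0]$ we have $|\log(1+Wz)|\leq C\log(1+W)$ for all $W>0$. The functions $r^{-1/\alpha}\log\mathcal L_\alpha(rz)$, $r\geq1$, are thus locally bounded there. By Vitali's theorem, they tend to $\alpha z^{1/\alpha}$ as $r\to\infty$. Choose $\phi\in(\alpha\pi/2,\pi)$. For large $r$,
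\[
  |\mathcal L_\alpha(-r)|\leq|\mathcal L_\alpha(re^{i\phi})|\leq\exp(-cr^{1/\alpha}).
\]
So $\int_0^\infty\mathcal L_\alpha(-r)r^{s-1}\,\mathrm dr$ is holomorphic for $\Re s>0$.

On the other hand, Theorem~\ref{thm:master} applies to $\varphi(s)=\Gamma(1+s)^{-\alpha}$, because $\alpha\pi/2<\pi$. Hence this integral equals $\pi\,\Gamma(1-s)^{-\alpha}/\sin\pi s$ for $0<s<1$. The latter is asymptotic to $(1-s)^{\alpha-1}$ as $s\to1^-$, and so it is not holomorphic at $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal S$ be the set of $\alpha\geq1$ for which $x^\alpha$ preserves $\mathcal R$. By Proposition~\ref{prop:power}, (i) and (ii) are equivalent. By Theorems~\ref{thm:classical}(i) and~\ref{thm:sector}, $\mathcal S$ contains $\mathbb N\cup[\alpha_0,\infty)$. Next,
\begin{equation}\label{eq:limit}
  \sum_{k=0}^n\binom nk^{\alpha}\Bigl(\frac z{n^\alpha}\Bigr)^k\longrightarrow\mathcal L_\alpha(z)
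\end{equation}
locally uniformly. So Proposition~\ref{prop:leroy} and Hurwitz's theorem show that $\mathcal S$ does not meet $(1,2)$. The assertion about stability follows from Proposition~\ref{prop:stable} and Theorem~\ref{thm:classical}(iii).
\end{proof}

\section{The sharp exponent for binomial coefficients}\label{sec:two}

Binomial coefficients have an explicit interpolation. This allows us to replace the asymptotics of Section~\ref{sec:sums} by an exact inequality.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
By \eqref{eq:limit}, (i) implies (ii). By Proposition~\ref{prop:leroy}, (ii) implies (iii). It remains to prove (i) for $\alpha\geq2$. On the strip $-1<\Re s<n+1$, put
\[
  A(s):=\bigl(\Gamma(1+s)\Gamma(1+n-s)\bigr)^{-\alpha},\qquad\Phi(s):=\frac{A(s)}{\sin\pi s},\qquad Y:=-\frac{\Phi'}\Phi .
\]
We must show that $F(z):=\sum_{k=0}^nA(k)z^k$ has $n$ real zeros.

\smallskip
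\emph{Step 1: a path on which $Y$ is real.} With $\psi=\Gamma'/\Gamma$, we have
\[
  Y(s)=\alpha\psi(1+s)-\alpha\psi(1+n-s)+\pi\cot\pi s .
\]
For $s=x+i\tau$, define
\[
  \Sigma:=\sum_{k\in\mathbb Z}\frac1{|s-k|^2},\qquad\omega(x,\tau):=\frac1\Sigma\sum_{k\in\mathbb Z\setminus[0,n]}\frac1{|s-k|^2}.
\]
The function $\omega$ extends continuously by the value $0$ to $s=0,\dots,n$. The partial fraction expansions of $\psi$ and $\cot$ give
\begin{equation}\label{eq:ImY}
  \Im Y(s)=\tau\,\Sigma\,(\alpha\omega-1),\qquad Y'(x)=\Sigma\,(\alpha\omega-1)\big|_{\tau=0}.
\end{equation}

If $x\leq-\frac12$, then comparing the terms $k$ and $-1-k$ shows that $\omega>\frac12\geq1/\alpha$. This is where the hypothesis $\alpha\geq2$ is used. By symmetry, the same holds if $x\geq n+\frac12$.

Now let $-\frac12<x<n+\frac12$. The harmonic function $\Im\psi(\frac12+d+i\tau)$ is bounded for $d\geq0$, and equals $\frac\pi2\tanh\pi\tau$ at $d=0$. With the Poisson kernel $P_d(u)=d/(\pi(d^2+u^2))$, symmetrization in $u$ gives
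\[
  \Im\psi(\tfrac12+d+i\tau)=\frac\pi2\int_{\mathbb R}P_d(u)\,\frac{\sinh2\pi\tau}{\cosh2\pi\tau+\cosh2\pi u}\,\mathrm du .
\]
Since $\tau\Sigma=\pi\sinh2\pi\tau/(\cosh2\pi\tau-\cos2\pi x)$, we obtain
\[
  \omega(x,\tau)=\frac12\int_{\mathbb R}\bigl(P_{x+1/2}(u)+P_{n+1/2-x}(u)\bigr)\frac{\cosh2\pi\tau-\cos2\pi x}{\cosh2\pi\tau+\cosh2\pi u}\,\mathrm du .
\]
Hence $\partial_\tau\omega>0$ for $\tau>0$, and $\omega\to1$ as $\tau\to\infty$.

For $-1<x<n+1$, let $\tau(x)$ be the least $\tau\geq0$ with $\omega(x,\tau)\geq1/\alpha$. By the above, $\tau(x)$ is continuous, positive at $0,\dots,n$, and zero near both ends. Let $\gamma$ be its graph, oriented from $-1$ to $n+1$. By \eqref{eq:ImY}, $Y$ is real on $\gamma$. In particular, $\gamma$ is piecewise analytic.

On the real segments of $\gamma$ we have $Y'\geq0$. On the other arcs we have $\Re Y'=\partial_\tau\Im Y>0$ and $\mathrm dx=\Re(1/Y')\,\mathrm dY$. So $Y$ increases strictly along $\gamma$. It tends to $-\infty$ and $+\infty$ at the two ends, where $\Phi$ vanishes to order $\alpha-1$. We can therefore parametrize $\gamma$ as $s(y)$, $y\in\mathbb R$, with
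\[
  Y(s(y))=y\qquad\text{and}\qquad\Re s(y)\ \text{strictly increasing}.
\]

\smallskip
\emph{Step 2: positivity.} For real $y$, put $E(y):=\int_\gamma\Phi(s)e^{sy}\,\mathrm ds$. The residue theorem, applied to $\gamma$ and its reflection, gives
\begin{equation}\label{eq:ImE}
  \Im E(y)=-F(-e^y).
\end{equation}
Fix $y$, and let $E_0(y):=\Phi(s(y))e^{s(y)y}$. Then
\[
  \Theta(t):=\frac{\Phi(s(t))e^{s(t)y}}{E_0(y)}=\exp\Bigl(-\int_y^t(u-y)\,\mathrm ds(u)\Bigr).
\]
Since $\Re s$ increases strictly, $|\Theta(t)|<1$ for $t\neq y$. Also $\mathrm d\Theta=-(t-y)\Theta\,\mathrm ds$, and $1-\Theta(t)=o(t-y)$ as $t\to y$. We integrate by parts on each side of $y$. The boundary terms vanish, and we get
\[
  \Re\frac{E(y)}{E_0(y)}=\Re\int_{\mathbb R}\frac{\mathrm d(1-\Theta(t))}{t-y}=\int_{\mathbb R}\frac{1-\Re\Theta(t)}{(t-y)^2}\,\mathrm dt>0 .
\]

\smallskip
\emph{Step 3: counting zeros.} The function $A(s(y))e^{s(y)y}$ has a continuous logarithm that is real for large $|y|$. The path $\gamma$ passes above the $n+1$ poles $0,\dots,n$ of $1/\sin\pi s$. So a continuous argument of $E_0(y)$ equals $\pi$ near $-\infty$ and $(n+2)\pi$ near $+\infty$. By Step~2, $E(y)$ has a continuous argument within $\pi/2$ of this one. That argument must take each of the $n$ values $2\pi,\dots,(n+1)\pi$. By \eqref{eq:ImE}, $F$ has $n$ distinct negative zeros.
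\end{proof}

\section{The FitzGerald--Horn exponent in fixed degree}\label{sec:fixed}

We identify $\mathbf c\in\mathbb R^{n+1}$ with the binary form $\sum_k\binom nkc_kx^{n-k}z^k$. Call $\mathbf c$ \emph{simple} if this form has $n$ distinct real projective zeros. For $n\geq2$, the simple vectors form the interior of the set of real-rooted forms. If $\mathbf g\in\mathcal M_n$, then $\mathbf c\mapsto\mathbf g\circ\mathbf c$ is a linear isomorphism, and it maps that set into itself by Theorem~\ref{thm:classical}(ii). Hence
\begin{equation}\label{eq:simple}
  \mathbf g\in\mathcal M_n,\ \ \mathbf c\text{ simple}\quad\Longrightarrow\quad\mathbf g\circ\mathbf c\text{ simple}.
\end{equation}

\begin{proposition}[Extension principle]\label{prop:extension}
Let $n\geq3$ and $\alpha\geq1$. If $x^{\alpha-1}$ preserves $\mathcal M_{n-1}$, then $x^\alpha$ preserves $\mathcal M_n$.
\end{proposition}

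\begin{proof}
The simple vectors of $\mathcal M_n$ form a connected dense subset $\mathcal U$. Let $\mathcal V$ be the set of $\mathbf a\in\mathcal U$ with $\mathbf a^{\circ\alpha}\in\mathcal U$. It is open. By Lemma~\ref{lem:deform}(i), it contains $(e^{-Ck^2})_{k=0}^n$ for large $C$. So it suffices to show that $\mathcal V$ is closed in $\mathcal U$.

Let $\mathbf a\in\mathcal U$ be a limit point of $\mathcal V$. Then $J_{\mathbf a^{\circ\alpha}}\in\mathcal R$. Suppose that its $i$th and $(i+1)$st parameters coincide. Put $\mathbf u=(a_0,\dots,a_{n-1})$ and $\mathbf v=(a_1,\dots,a_n)$. Up to the factor $n$, the forms $\mathbf u^{\circ\alpha}$ and $\mathbf v^{\circ\alpha}$ are the two partial derivatives of the form $\mathbf a^{\circ\alpha}$. By Rolle's theorem,
\begin{equation}\label{eq:collision}
  J_{\mathbf u^{\circ\alpha}}\text{ and }J_{\mathbf v^{\circ\alpha}}\text{ have the same $i$th parameter.}
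\end{equation}

Every nontrivial real combination of $\mathbf u$ and $\mathbf v$ is a directional derivative of the simple form $\mathbf a$, and hence is simple. In particular, $\mathbf w_t:=(1-t)\mathbf u+t\mathbf v\in\mathcal M_{n-1}$ for $0\leq t\leq1$. By hypothesis, $\mathbf g_t:=\mathbf w_t^{\circ(\alpha-1)}\in\mathcal M_{n-1}$. Now
\[
  F_t:=J_{\mathbf w_t^{\circ\alpha}}=J_{\mathbf g_t\circ\mathbf w_t},\qquad\partial_tF_t=\alpha J_{\mathbf g_t\circ(\mathbf v-\mathbf u)} .
\]
By \eqref{eq:simple}, every nontrivial real combination of $F_t$ and $\partial_tF_t$ is simple. So $F_t$ has $n-1$ simple real zeros. Moreover, $\partial_tF_t$ vanishes at none of them, since otherwise some combination would have a double zero. Each parameter of $F_t$ is therefore strictly monotone in $t$. This contradicts \eqref{eq:collision}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Assume (iii). For $\alpha\in\mathbb N_0$, assertion (i) follows from Theorem~\ref{thm:classical}(ii). The set $\mathcal M_2$ is defined by $a_1^2\geq a_0a_2$, so every $\alpha\geq0$ preserves it. Proposition~\ref{prop:extension} and induction now give (i) for $\alpha\geq n-2$.

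Assume (i). Write $p=\prod_i(x+r_i)=\sum_j\binom nje_jx^{n-j}$, so that $P(s)=\sum_je_js^j/j!$. For small $\epsilon>0$, we have $\prod_i(1+(1+\epsilon r_i)z)=J_{\mathbf a}$, where
\[
  a_k=\sum_j\binom kje_j\epsilon^j .
\]
Hence $\mathbf c:=\mathbf a^{\circ\alpha}\in\mathcal M_n$. Let $\Delta$ be the forward difference operator. Since
\[
  J_{\mathbf c}(z)=\sum_j\binom nj(\Delta^jc)_0\,z^j(1+z)^{n-j},
\]
the polynomial $\sum_j\binom nj\epsilon^{-j}(\Delta^jc)_0\,x^{n-j}$ is real-rooted. The coefficient of $\epsilon^l$ in $a_k^\alpha$ is a polynomial in $k$ of degree at most $l$. Its coefficient of $k^l$ is the Taylor coefficient $[s^l]P(s)^\alpha$. Therefore $\epsilon^{-j}(\Delta^jc)_0\to j!\,[s^j]P(s)^\alpha$ as $\epsilon\to0^+$. So $p^{\boxplus\alpha}$ is a limit of real-rooted polynomials, which proves (ii).

Assume (ii), and take $p=x^{n-1}(x+n)$, for which $P(s)=1+s$. Then
\[
  p^{\boxplus\alpha}=\sum_{k=0}^n\binom nk(\alpha)_k\,x^{n-k},\qquad(\alpha)_k:=\alpha(\alpha-1)\cdots(\alpha-k+1).
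\]
Newton's inequality for the last three coefficients reads
\[
  0\leq(\alpha)_{n-1}^2-(\alpha)_{n-2}(\alpha)_n=(\alpha)_{n-2}^2\,(\alpha-n+2).
\]
This gives (iii).
\end{proof}

\end{document}
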